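\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Coherent evaporation and the quantum limit on the efficiency of producing spinor condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a theoretical scheme that turns a dilute thermal spin-1 gas into a Bose-Einstein condensate (BEC) by coherent collisions in an optical lattice, and we prove that its scaling is optimal. With an on-site interaction $u$ and arbitrary one-body control, the time needed to condense a fraction $Y\geq 1/2$ of a gas of phase space density $D\to0$ scales as $(\hbar/u)D^{-1/[2(1-Y)]}$. Incoherent collisions require at least twice this exponent. Nearly half of the atoms can be condensed in a fixed number of collision times, however small $D$ is, so the ratio of good to bad collisions sets no upper limit on the evaporation efficiency. We also show that the true upper limit for a trap lifetime $\tau$ is $2\ln(u\tau/\hbar)$ to leading order, and that the scheme approaches it.
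\end{abstract}

\maketitle

Most BECs are made by discarding some atoms so that they carry away the entropy of the others~\cite{ketterle,Luiten}. Doing this in an optical dipole trap keeps every spin component confined, and is a standard route to spinor BECs~\cite{Barrett,spinor}. The usual figure of merit is the efficiency $\gamma$, the logarithm of the gain in phase space density divided by the logarithm of the loss factor in atom number. Jiang \emph{et al.} reached $\gamma=3.5$ with sodium in a simple crossed trap~\cite{Jiang}. Traps with separately adjustable depth and frequency have given 3.8 and 4.0~\cite{Roy,Olson}, and an initial value of 5.5 has been calculated for radio-frequency evaporation in an optical trap~\cite{Lopes}. Higher efficiencies are obtained in demagnetization cooling, where scattered photons remove the entropy~\cite{Volchkov,Ruhrig}. For cooling by atom removal alone, Ref.~\cite{Jiang} gives the upper limit
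\begin{equation}\label{old}
\gamma\leq\eta+\kappa-4-\frac{\eta+\kappa-2}{1+2(\eta-4){\rm e}^{-\eta}R}~.
\end{equation}
Here $\eta$ is the trap depth in units of the temperature, $\kappa=(\eta-5)/(\eta-4)$, and $R$ is the ratio of good to bad collisions. The maximum over $\eta$ is 4.5 at $R=4000$, and approaches $\ln(2R)-4$ at large $R$.

Equation~(\ref{old}) treats collisions as random events that occur at a rate. Coherent collisions have also been used for cooling, in filtering and algorithmic cooling of lattice gases that already hold about one atom per site~\cite{Rabl,Popp,Bakr}. A link between cooling and quantum search~\cite{Grover,Farhi} is known as well, and has been used to run a search by cooling a register~\cite{Feng,Cho}. In this paper we use that link in the opposite direction. Making an atom forget its position among $M$ sites is a search run backwards, and a resonant collision does it in a time proportional to $\sqrt M$ rather than $M$. We turn this observation into a many-atom scheme that exceeds Eq.~(\ref{old}) by an arbitrarily large factor at fixed $R$. We then prove that no scheme scales better, and that incoherent collisions cannot match it even with the same control. The results are asymptotic and assume ideal control. No experiment or simulation is reported.

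We consider $N$ spin-1 bosons on as many lattice sites as we wish, with
\begin{equation}\label{H}
H(t)=\sum_i h_i(t)+\sum_{i<j}\delta_{x_i,x_j}\left(u_0P^{(0)}_{ij}+uP^{(2)}_{ij}\right).
\end{equation}
Here $x_i$ is the site of atom $i$, $P^{(F)}$ projects a pair onto total spin $F$, and $|u_0|\leq u$, as in sodium~\cite{Imambekov}. The one-body operator $h(t)$ is arbitrary in space, spin and strength, so any unitary change of modes is free. It covers trap ramps, spin rotations and the removal of atoms, which is a transfer to extra modes where they do not interact. Background loss at the rate $1/\tau$ is such a transfer too. We exclude feedback and optical pumping, which give the entropy another exit. The initial state is the equal mixture of all Fock states of $N$ atoms in $M_0$ modes, with phase space density $D=N/M_0$. A thermal cloud in a harmonic trap gives the same exponents~\cite{thermal}. If a fraction $Y$ of the atoms is condensed, we set $\gamma=\ln(1/D)/\ln(1/Y)$, which counts only the gain up to unit phase space density.

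Our first result is a construction. Let $Y\in[1/2,1)$ be rational and $\epsilon>0$. For every sufficiently large $N$ there is a constant $C(N,Y,\epsilon)$ such that, for all sufficiently small $D$, a sequence of duration
\begin{equation}\label{scheme}
t_{\rm f}\leq C\,\frac{\hbar}{u}\,D^{-1/[2(1-Y)]}
\end{equation}
leaves at least $(Y-\epsilon)N$ atoms in one prescribed mode with probability at least $1-\epsilon$. Background loss adds at most $Nt_{\rm f}/\tau$ to the failure probability. A much larger cloud can be treated in the same time by dividing it into parts of about $N$ atoms, each of which gives its own BEC.

Our second result holds for all $N$, $D$ and $0<Y<1$ with $YN$ an integer. If any $h(t)$ leaves at least $YN$ atoms in a prescribed set of at most $N$ modes with probability at least $1/2$, then
\begin{equation}\label{limit}
\frac{\sqrt3Nu\,t_{\rm f}}{\hbar}\geq(16D)^{-1/[2(1-Y)]}-\sqrt{1+\frac{1}{YD}}~.
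\end{equation}
Since $\epsilon$ is arbitrary, the exponent in Eq.~(\ref{scheme}) is optimal. We set $\hbar=1$ in the derivations, and constants implied by $O(\cdot)$ may depend on $N$, $Y$ and $\epsilon$, but not on $D$.

The scheme uses two kinds of sweep, and both are analyzed with the following estimate. Suppose that a fixed number of vectors $\psi_\mu$ are orthonormal up to $O(\theta)$ and satisfy
\begin{equation}\label{track}
[H(t)-E]\psi_\mu=g\sum_\nu A_{\nu\mu}(gt)\,\psi_\nu+O(\theta g)~,
\end{equation}
where $A$ is Hermitian. If $i\dot c=gAc$, then ${\rm e}^{-iEt}\sum_\mu c_\mu\psi_\mu$ solves the Schr\"odinger equation with a residual of norm $O(\theta g)$. By Duhamel's formula, it differs from the true state by $O(\theta)$ for times $t=O(1/g)$.

The first sweep pairs the atoms of two clouds. By a cloud we mean atoms that occupy distinct, unknown modes of a known set. Let cloud $A$ have $K_A$ atoms in $m_A$ modes, and cloud $B$ have $K_B$ atoms in $m_B$ modes. We take an array of $M=m_Am_B$ sites $(x,y)$. The modes of $A$ are mapped onto rows in the state $m_F=+1$, and those of $B$ onto columns in the state $m_F=0$,
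\begin{equation}
|r_x\rangle=\alpha\sum_y|x,y;+1\rangle~,\quad
|c_y\rangle=\beta\sum_x|x,y;0\rangle~,
\end{equation}
with $\alpha=m_B^{-1/2}$ and $\beta=m_A^{-1/2}$. We then apply
\begin{equation}\label{h1}
h=\Big(\frac{E_{\rm p}}2+\Delta\Big)\sum_x|r_x\rangle\langle r_x|+\frac{E_{\rm p}}2\sum_y|c_y\rangle\langle c_y|~,
\end{equation}
where $E_{\rm p}=u(1+\alpha^2+\beta^2-3\alpha^2\beta^2)$. The detuning $\Delta(t)$ is of the order of
\begin{equation}
g=u\alpha\beta=u/\sqrt M~.
\end{equation}
Every atom stays in its own row or column. A row atom meets a column atom only at their crossing, where they have total spin $F=2$ and interaction energy $u$. No other encounter is possible.

Consider first one row atom and one column atom, in the states $|r\rangle$ and $|c\rangle$. Write the states localized at their crossing as $|a\rangle=\alpha|r\rangle+|a'\rangle$ and $|b\rangle=\beta|c\rangle+|b'\rangle$, and define the dressed pair
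\begin{equation}
|p\rangle=\frac{u}{E_{\rm p}}\Big(|a'b'\rangle+2\alpha|rb'\rangle+2\beta|a'c\rangle\Big)~.
\end{equation}
Our choice of $E_{\rm p}$ gives $\langle ab|p\rangle=1$. At $\Delta=0$, the one-body part of $H-E_{\rm p}$ maps $|p\rangle$ to $-u|ab\rangle+g|rc\rangle$. Therefore
\begin{equation}\label{two}
(H-E_{\rm p})|p\rangle=g|rc\rangle~,\quad (H-E_{\rm p})|rc\rangle=g|ab\rangle
\end{equation}
exactly, and $|ab\rangle=|p\rangle+O(\theta)$ with $\theta=\alpha+\beta$. The free atoms and the pair form a two-level system whose parameters do not depend on $x$ and $y$.

For many atoms, let $\mu$ be a matching of some row atoms to distinct column atoms. Let $\psi_\mu$ be the product of $|p\rangle$ for each matched pair and of $|r\rangle$ or $|c\rangle$ for each free atom. These vectors are orthonormal up to $O(\theta)$. By Eq.~(\ref{two}), $H$ breaks an existing pair or joins two free atoms, each with amplitude $g$. The detuning adds $\Delta$ for each free row atom and acts on $|p\rangle$ as $O(\theta g)$. The only remaining terms are interactions between two atoms that are not matched to each other, at least one of which is paired elsewhere. A paired row atom has amplitude $O(\alpha^2)$ on any other site of its row, and a paired column atom has amplitude $O(\beta^2)$. These terms thus have norm $O(u\alpha^2\beta+u\alpha\beta^2)=O(\theta g)$, and Eq.~(\ref{track}) holds with $E=(K_A+K_B)E_{\rm p}/2$.

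There are $n_k=\binom{K_A}{k}\binom{K_B}{k}k!$ matchings with $k$ pairs. Their normalized sums $|k\rangle$, with $0\leq k\leq K\equiv\min(K_A,K_B)$, span a subspace invariant under $A$. The coupling between neighbors is $(k+1)\sqrt{n_{k+1}/n_k}$, so
\begin{align}\label{TC}
\langle k+1|A|k\rangle&=\sqrt{(k+1)(K_A-k)(K_B-k)}~,\nonumber\\
\langle k|A|k\rangle&=(K_A-k)\,\Delta/g~.
\end{align}
This is the Tavis-Cummings matrix~\cite{TC}. It is tridiagonal with nonzero couplings, so its spectrum is nondegenerate for every $\Delta$. Its ground state tends to $|0\rangle$ as $\Delta/g\to-\infty$, and to $|K\rangle$ as $\Delta/g\to+\infty$. By the adiabatic theorem~\cite{Kato}, an upward sweep over a finite range of $\Delta/g$, lasting a finite time $gt$, takes $|0\rangle$ to $|K\rangle$ with any desired accuracy. Only finitely many atom numbers can occur, so a single sweep serves for all of them, and $K_A$ and $K_B$ need not be known. After a time $O(\sqrt M/u)$, every atom of the smaller cloud has a partner. We move the unpaired atoms from the row and column modes to $m_A+m_B$ spare sites, which disturbs the pairs only by $O(\theta)$.

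The position $(x,y)$ of a pair records the original modes of both of its atoms, and one atom is enough to keep this record. The second sweep releases the other atom into the BEC. Let $|s\rangle$ be the uniform $m_F=+1$ state on the whole array. We load the $N_{\rm c}\geq0$ atoms condensed so far into $|s\rangle$ and apply $h=(u+\Delta)|s\rangle\langle s|$. The $m_F=0$ atoms now stay fixed and mark $K$ sites. Let $a_i^\dagger$ create an $m_F=+1$ atom on the $i$th marked site, and let $a^\dagger$ create one in the uniform state on the unmarked sites. The one-body part of $H$ is then
\begin{equation}\label{h2}
(u+\Delta)a^\dagger a+g\sum_{i=1}^K(a^\dagger a_i+a_i^\dagger a)+O(u/M)~.
\end{equation}
The modes $a$ and $|s\rangle$ differ by $O(M^{-1/2})$, so loading and unloading the BEC cause errors of that order.

For a subset $\mu$ of the marked sites, let $\psi_\mu$ have one $m_F=+1$ atom on each site of $\mu$ and the other $N_{\rm c}+K-|\mu|$ in the mode $a$. All these states have the energy $E=u(N_{\rm c}+K)$ at zeroth order. At order $g$, $H$ connects them by single hops and also produces two unwanted terms, $g\chi_+$ and $g\chi_-$, with $\|\chi_\pm\|=O(1)$. In $\chi_+$ an atom has hopped from $a$ onto a site that already holds a pair, which replaces an energy $2u$ by $3u$. The term $g\chi_-$ is the interaction within the mode $a$. It puts two of these atoms on a common unmarked site, which replaces an energy $2u$ by $u$. Hence
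\begin{equation}
(H-E)\chi_\pm=\pm u\chi_\pm+O(g)~.
\end{equation}
The corrected vectors $\psi_\mu-(g/u)(\chi_+-\chi_-)$ cancel both terms, and satisfy Eq.~(\ref{track}) with $\theta=M^{-1/2}$. On the symmetric sums with $|\mu|=k$, the matrix $A$ is again Eq.~(\ref{TC}), now with $K_A=N_{\rm c}+K$ and $K_B=K$. A downward sweep takes $k=K$ to $k=0$ in a time $O(\sqrt M/u)$, and adds $K$ atoms to the BEC.

We call the two sweeps together a merge. A merge adds $\min(K_A,K_B)$ atoms to the BEC and leaves one cloud of $\max(K_A,K_B)$ atoms in $m_Am_B+m_A+m_B$ modes. This cloud is a superposition of $O(1)$ Fock states with singly occupied modes, so the same estimates apply when it is merged again. Idle clouds are held with one mode per site and do not interact. Between sweeps the BEC is spread over $L$ other sites. Its interactions then cause an error $O(ut_{\rm f}/\sqrt L)$, which is negligible for large $L$.

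We now derive Eq.~(\ref{scheme}) for $Y=1-1/\ell$, where $\ell\geq2$ is an integer. Divide the initial modes into $\ell$ sets of size $m\simeq M_0/\ell$. The atoms occupy distinct modes with probability $1-O(D)$. As $D\to0$ the numbers in the sets become multinomial, so for large $N$ they are all close to $N/\ell$ with high probability. Merging the $\ell$ clouds one after another leaves a single cloud, whose atom number is the largest of these numbers. All other atoms are in the BEC. The last merge is the slowest and takes a time $O(m^{\ell/2}/u)$, which is Eq.~(\ref{scheme}).

Other yields require one more operation, in which a cloud is split. Divide its $m$ modes into $G$ equal groups, with $G$ fixed and much larger than $N^2$, so that with high probability no group holds two atoms. Place each group on its own rectangular array in the state $m_F=0$. An upward sweep with Eq.~(\ref{h2}), applied to all these sites together, puts one BEC atom on top of each atom of the cloud. This requires that the BEC have at least as many atoms as the cloud. A downward sweep with Eq.~(\ref{h1}) in each array then separates each pair into a row atom and a column atom. These form two clouds, each with the original atom number, and the time taken is $O(\sqrt m/u)$. After $q-1$ such steps, one cloud has become $q$ clouds with $O(m^{1/q})$ modes each. Empty modes can be added to make all sizes integers.

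Now write $1/(1-Y)=\ell/q$ with $\ell\geq2q$, and start from $\ell$ clouds with atom numbers between $K_{\min}$ and $K_{\max}$. Merge $2q$ of them in pairs. This gives $q$ waste clouds and at least $qK_{\min}$ condensed atoms. Take the other $\ell-2q$ clouds in turn, split each into $q$ pieces, and merge one piece into each waste cloud. Each turn borrows at most $(q-1)K_{\max}$ atoms from the BEC and returns at least $qK_{\min}$. For large $N$ the ratio $K_{\max}/K_{\min}$ is close to 1, so the BEC never runs out. At the end there are at most $qK_{\max}\leq(1-Y+\epsilon)N$ waste atoms, and each waste cloud has $O(m^{\ell/q})$ modes. The total time is $O(m^{\ell/(2q)}/u)$. The number of sweeps is independent of $D$, so their errors add up to less than $\epsilon$ when the sweeps are slow enough and $D$ is small. This proves Eq.~(\ref{scheme}). The conclusion is unchanged by three-body loss at any fixed on-site rate~\cite{three}.

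To prove Eq.~(\ref{limit}), we count how many states the $W=(1-Y)N$ waste atoms can reach. The idea of following the evolution up to an interaction event comes from the lower bounds for quantum search~\cite{BBBV,Farhi}. Here it has to accommodate many identical atoms that may be entangled and may collide with one another. We label the atoms, and write $\mathcal U(t)$ for the evolution operator. Let $\Pi$ project onto the symmetric states of $N$ atoms in the $M_0$ initial modes. Its rank is $d_N$, where $d_n=\binom{M_0+n-1}{n}$. For $0\leq k\leq W$ define
\begin{equation}
F_k(t)=\sup_\Psi\big\|\Pi\,\mathcal U^\dagger(t)\,(\Psi\otimes1_k)\big\|_2~.
\end{equation}
Here $\|\cdot\|_2$ is the Hilbert-Schmidt norm and $1_k$ is the identity on all states of $k$ atoms. The supremum runs over operators $\Psi$ with $\|\Psi\|_2=1$ that map any auxiliary space into the symmetric states of the other $n=N-k$ atoms. Clearly $F_0\leq1$.

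The success probability $P$ is at most a sum over the $\binom NW$ choices of which atoms lie in the target modes. Their symmetric target space has a dimension $d_{\rm f}\leq4^N$. Taking $\Psi$ proportional to the projector onto this space, and using $d_N\geq M_0^N/N!\geq D^{-N}$, we obtain
\begin{equation}\label{P}
P\leq\binom NW\frac{d_{\rm f}}{d_N}F_W^2(t_{\rm f})\leq(8D)^NF_W^2(t_{\rm f})~.
\end{equation}

To bound $F_k$, write $H=H_0+\sum_jV_j$. Here $V_j$ is the interaction of atom $j$, one of the $k$ atoms, with the other $n$ atoms. The interactions within each of the two groups are kept in $H_0$, whose evolution operator is $\mathcal U_0$. Duhamel's formula reads
\begin{equation}\label{Duhamel}
\mathcal U^\dagger(t)=\mathcal U_0^\dagger(t)+i\sum_j\int_0^t\!dt'\,\mathcal U^\dagger(t')V_j\,\mathcal U_0(t')\,\mathcal U_0^\dagger(t)~.
\end{equation}
Evolution under $H_0$ turns $\Psi\otimes1_k$ into $(\Psi'\otimes1_k)(1\otimes w)$, where $\Psi'$ is again symmetric and normalized and $w$ is unitary. The last factor does not change the Hilbert-Schmidt norm and can be dropped. This is why collisions within the group of $k$ atoms do not help.

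Consider the first term of Eq.~(\ref{Duhamel}). The partial trace of $\Pi$ over $k$ atoms is $d_N/d_{N-k}$ times the corresponding projector for $N-k$ atoms. Since $d_n/d_{n-1}\leq1+M_0/n$,
\begin{equation}
\|\Pi(\Psi'\otimes1_k)\|_2^2\leq\frac{d_N}{d_{N-k}}\leq z^{2k},\quad z^2=1+\frac1{YD}~.
\end{equation}
In the $j$th term of the sum we may insert the symmetrizer $S$ of atom $j$ and the $n$ atoms, because $\Pi\,\mathcal U^\dagger S=\Pi\,\mathcal U^\dagger$. The integrand then has the form $\Pi\,\mathcal U^\dagger(t')(\Phi\otimes1_{k-1})$, with $\Phi=SV_j(\Psi'\otimes1_1)$. Its norm is at most $\|\Phi\|_2F_{k-1}(t')$.

We evaluate $\|\Phi\|_2$ by summing over the site $x$ and the three spin states of atom $j$. Let $\hat n_x$ count the other $n$ atoms on that site. At fixed $\hat n_x$, the norm of $V_j$ is at most $u\hat n_x$. On states symmetric in those $n$ atoms, $S=(1+\sum_iT_{ij})/(n+1)$, where $T_{ij}$ exchanges atoms $i$ and $j$. An exchange contributes to the expectation value of $S$ only if atom $i$ is also on site $x$. Thus $S$ multiplies the squared norm by at most $(\hat n_x+1)/(n+1)$, and
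\begin{equation}\label{Phi}
\|\Phi\|_2^2\leq\frac{3u^2}{n+1}\Big\langle\sum_x\hat n_x^2(\hat n_x+1)\Big\rangle\leq3u^2N^2~,
\end{equation}
where the average is taken in the state $\Psi'\Psi'^\dagger$. The number of available sites has dropped out. With $\lambda=\sqrt3Nu$, we have shown that
\begin{equation}\label{rec}
F_k(t)\leq z^k+k\lambda\int_0^tF_{k-1}(t')\,dt'~.
\end{equation}
Induction gives $F_k(t)\leq(z+\lambda t)^k$. If $P\geq1/2$, Eq.~(\ref{P}) then requires $(z+\lambda t_{\rm f})^{2W}\geq(16D)^{-N}$, which is Eq.~(\ref{limit})~\cite{nstar}.

The same counting shows that coherence is essential. Consider a classical lattice gas whose atoms start independently and uniformly in the $M_0$ modes. Single atoms make arbitrary doubly stochastic moves. Two atoms on a common site have their spins changed by a doubly stochastic rule at the rate $u$. The time-reversed process conserves total weight and leaves the counting measure invariant. We may therefore repeat the argument with total weight in place of $\|\cdot\|_2$ and the counting measure in place of $1_k$. The first term is now at most $M_0^k$. After dropping the negative part of the collision term, atom $j$ contributes a weight of at most $3Nu$ per unit time. This gives $F_k\leq(M_0+3Nut)^k$ and $P\leq\binom NWN^{N-W}M_0^{-N}F_W$. For $P\geq1/2$, it follows that
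\begin{equation}\label{classical}
3ut_{\rm f}/\hbar\geq(4D)^{-1/(1-Y)}-1/D~.
\end{equation}
The exponent is twice that of Eq.~(\ref{scheme}).

We can now compare with Eq.~(\ref{old}). An atom in the initial gas shares its site with a probability of order $D$, so the collision time is of order $\hbar/(uD)$. When background loss dominates, the ratio of good to bad collisions is thus $R=Du\tau/\hbar$. For $Y=1/2$, Eq.~(\ref{scheme}) needs only a fixed number of collision times. At a sufficiently large but fixed $R$, the scheme therefore gives
\begin{equation}\label{half}
\gamma\geq[1-O(\epsilon)]\log_2(1/D)~,
\end{equation}
where the constant in $O(\epsilon)$ is absolute. This grows without bound as $D\to0$. Equation~(\ref{old}) would require $R$ to grow as $D^{-1.44}$ to reach the same efficiency. Neither Eq.~(\ref{old}) nor any other function of $R$ alone is an upper limit for coherent collisions.

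The true limit is set by $u\tau/\hbar$. If at least half of the atoms survive with probability $1/2$, Markov's inequality gives $t_{\rm f}\leq\tau\ln4$. Using $\ln(1/Y)\geq1-Y$ in Eq.~(\ref{limit}), we find for every scheme with $Y\geq1/2$ that
\begin{equation}\label{new}
\gamma\leq[2+o(1)]\ln(u\tau/\hbar)
\end{equation}
as $D\to0$ at fixed $N$. Our scheme runs with $\tau$ equal to a constant multiple of $t_{\rm f}$. The ratio $\gamma/\ln(u\tau/\hbar)$ then comes arbitrarily close to $2(1-Y)/\ln(1/Y)$. This is 1.44 at $Y=1/2$ and 1.90 at $Y=0.9$, and it tends to 2 as $Y\to1$. By Eq.~(\ref{classical}), the same ratio cannot asymptotically exceed 1 for incoherent collisions.

The scheme is far beyond present experiments. It needs long-range hopping, site energies that are uniform to better than $g$, and coherence throughout each sweep. We have not counted the time needed to synthesize the one-body operations, and we have not evaluated $C$ or the corrections at finite $D$. Whether Eq.~(\ref{limit}) is tight for $Y<1/2$ also remains open. The smallest test would use one atom in each of two sets of $m$ modes. The sweeps can then be replaced by two resonant pulses, which put one atom into a known mode in a total time $\pi\hbar m/u$. This is 50~ms for $m=10^3$ and $u=2\pi\hbar\times10$~kHz. Spatial search by single atoms has been demonstrated in a tweezer-programmed lattice~\cite{Young}, and methods for arbitrary one-body unitaries in lattices have been proposed~\cite{Roth}.

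In conclusion, two adiabatic sweeps allow a spinor gas to pass the entropy of one cloud to another and to release the emptied atoms into a single mode. Repeating them condenses a fraction $Y\geq1/2$ of a dilute gas in a time that scales as $D^{-1/[2(1-Y)]}$. We have proved that this exponent is optimal and that incoherent collisions need at least twice as large an exponent. The evaporation efficiency is therefore unbounded at a fixed ratio of good to bad collisions, and its quantum limit is $2\ln(u\tau/\hbar)$ to leading order. The BEC is produced in $m_F=+1$ and can be rotated into any spinor state. Only two internal states and an on-site interaction are used, so the scheme applies to other bosonic species with a collisionally stable pair of spin states.

\begin{thebibliography}{99}
\bibitem{thermal} For a canonical ideal gas with zero ground-state energy, let $Z_n$ be the $n$-atom partition function and $D=N/Z_1$. At fixed $N$ and $D\to0$, the lowest $O(1/D)$ modes hold all the atoms with probability as close to 1 as desired. Dealing these modes out in rotation, in order of energy, gives sets of asymptotically equal weight, which is all that the scheme needs. The largest eigenvalue of the state is $1/Z_N\leq N!/Z_1^N\leq D^N$. This replaces $1/d_N$ in Eq.~(\ref{P}), so Eq.~(\ref{limit}) changes only in its constants.
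\bibitem{three} The evolution without a loss event is generated by $H$ plus a negative imaginary term on sites with three or more atoms. It is a contraction, so the estimate following Eq.~(\ref{track}) still applies. No three atoms share a site during a pairing sweep. In a release sweep, the eigenvalue $u$ of $\chi_+$ becomes $u-i\Gamma_3/2$, where $\Gamma_3$ is the on-site loss rate, and we divide $g\chi_+$ by this number instead of $u$. All other triple occupancies in $\psi_\mu$ have amplitude $O(1/M)$ and belong to the residual. Loss from the stored BEC vanishes as $L\to\infty$. The probability of a three-body loss event thus tends to zero with $D$.
\bibitem{nstar} Suppose that, on a subspace of initial states, a scheme never puts more than $n_*$ atoms on one site. We may restrict $\Pi$ to that subspace and insert the projector onto $\hat n_x+1\leq n_*$ together with $S$. Equation~(\ref{Phi}) becomes $\|\Phi\|_2^2\leq3u^2n_*^2$. For successes that start in this subspace, Eq.~(\ref{limit}) then holds with $n_*$ in place of $N$, however large the cloud is.
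\end{thebibliography}

\end{document}
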